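\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ins}{\mathsf{in}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{Deterministic Low-Diameter Decomposition and Approximation\\ Below the Log-Squared Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $\LOCAL$ algorithm that partitions any $n$-vertex graph into clusters of diameter $O\left(\frac{\log n}{\eps}\right)$, cutting at most an $\eps$ fraction of the edges, in $\tilde O\left(\frac{\log^{3/2} n}{\eps}\right)$ rounds. The best published deterministic bound is $\tilde O\left(\frac{\log^2 n}{\eps}\right)$, and $\Omega\left(\frac{\log n}{\eps}\right)$ rounds are necessary. The version that deletes vertices costs an extra factor $\sqrt{\log\Delta}$, where $\Delta$ is the maximum degree.

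Consequently, $\tilde O\left(\frac{\log^{3/2} n}{\eps}\right)$ deterministic rounds suffice for a $(1-\eps)$-approximate maximum cut in every graph, and for a $(1\pm\eps)$-approximate solution of every packing or covering integer linear program of polylogarithmic degree. This is a polynomial step toward a question of Chang and Li [PODC 2023].

Derandomizing a decomposition takes about $\log n$ steps, and in earlier algorithms each step communicates across the diameter of a cluster. We make the steps stable under perturbation, so that each one costs only the \emph{observable} diameter of a cluster, and we construct clusters whose observable diameter is about $\sqrt{\log n}$.
\end{abstract}

\section{Introduction}

We work in the $\LOCAL$ model~\cite{Lin92}. The vertices of an $n$-vertex graph $G=(V,E)$ exchange messages of unbounded size with their neighbors in synchronous rounds, and local computation is free. All vertices know a number $N$ with $n\le N\le\poly(n)$, and they have distinct identifiers in $[N]$. Where a bound involves the maximum degree $\Delta$, they also know an upper bound $\Delta\ge2$ on it. The notation $\tilde O(\cdot)$ hides factors polynomial in $\log\log n$ and $\log(1/\eps)$.

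\begin{definition}[Packing and covering problems]
Let $\mathbf A$ and $\mathbf b$ be nonnegative, and let $\mathbf w$ be a nonnegative integer vector with $\|\mathbf w\|_1\le\poly(n)$. A packing problem asks to maximize $\mathbf w^\intercal\mathbf x$ over $\mathbf x\in\{0,1\}^n$ with $\mathbf{Ax}\le\mathbf b$. A covering problem, assumed feasible, asks to minimize it with $\mathbf{Ax}\ge\mathbf b$. The vertices of $G$ are the variables, and two of them are adjacent if they share a constraint.
\end{definition}

\subsection{Low-Diameter Decomposition}

The standard way to approximate such integer linear programs (ILPs) is to break the graph into small pieces and solve each piece exactly.

\begin{definition}[Low-diameter decomposition]
An $(\eps,d)$ \emph{edge decomposition} partitions $V$ into clusters of diameter at most $d$ so that at most $\eps|E|$ edges join different clusters. An $(\eps,d)$ \emph{vertex decomposition} deletes at most $\eps|V|$ vertices and partitions the rest into mutually non-adjacent clusters of diameter at most $d$.
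\end{definition}

The diameter is \emph{weak} if it is measured in $G$, and \emph{strong} if it is measured inside the cluster. Sequential ball growing shows that both decompositions exist with strong diameter $O(\log n/\eps)$.

\subsection{State of the Art}

With randomness the picture is nearly complete. Both decompositions can be found in $O(\log n/\eps)$ rounds if the loss is bounded in expectation~\cite{LS93,MPX13,EN16}. Chang and Li~\cite{CL23} obtained vertex decompositions, and $(1\pm\eps)$-approximations for all packing and covering ILPs, in $\tilde O(\log n/\eps)$ rounds with high probability. They also proved $\Omega(\log n/\eps)$ lower bounds for maximum cut, maximum independent set, minimum vertex cover and minimum dominating set, on instances of bounded degree. They asked whether $O(\log n/\eps)$ rounds can be achieved deterministically.

The first polylogarithmic deterministic decomposition is due to Rozho\v n and Ghaffari~\cite{RG20}. Through the framework of Ghaffari, Kuhn and Maus~\cite{GKM17}, it gives deterministic approximation schemes for ILPs. Later work~\cite{GGR21,GGHIR23} brought the cost of a decomposition down to $\tilde O(\log^2n/\eps)$, and Ghaffari and Grunau~\cite{GG24} computed an entire network decomposition in $\tilde O(\log^2n)$ rounds. To our knowledge, no published deterministic algorithm goes polynomially below $\log^2 n$, even for edge decompositions of bounded-degree graphs with constant $\eps$.

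\subsection{Our Contribution}

\begin{theorem}[Low-diameter decompositions]\label{thm:ldd}
Let $0<\eps\le1/2$ and $T=\log^{3/2}n\cdot(\log\log n)^3\cdot\eps^{-1}\log(1/\eps)$. In the $\LOCAL$ model one can deterministically compute
\begin{itemize}
\item an $(\eps,O(\log n/\eps))$ edge decomposition of any graph in $O(T)$ rounds, and
\item an $(\eps,O(\log n/\eps))$ vertex decomposition in $O(T\sqrt{\log\Delta})$ rounds.
\end{itemize}
The diameter is strong. The edges, respectively the vertices, may carry nonnegative integer weights bounded by $\poly(n)$.
\end{theorem}

\begin{theorem}[Approximation algorithms]\label{thm:ilp}
In the $\LOCAL$ model one can deterministically compute
\begin{itemize}
\item a $(1-\eps)$-approximate maximum cut of any graph in $\tilde O(\log^{3/2}n/\eps)$ rounds,
\item a $(1-\eps)$-approximate solution of any packing ILP in $\tilde O(\log^{3/2}n\cdot\log^{1/2}\Delta/\eps)$ rounds, and
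\item a $(1+\eps)$-approximate solution of any covering ILP in $\tilde O(\log^{3/2}n\cdot\log^{3/2}\Delta/\eps)$ rounds.
\end{itemize}
\end{theorem}

For maximum cut on all graphs, and for the other three problems above on graphs of polylogarithmic degree, the deterministic upper bound is now within $\tilde O(\sqrt{\log n})$ of the lower bound. We do not reach $O(\log n/\eps)$, so the question of~\cite{CL23} remains open. For vertex decompositions and packing ILPs we improve on $\log^2n$ polynomially whenever $\log\Delta\le\log^{1-\Omega(1)}n$, but we gain nothing when $\Delta=n^{\Omega(1)}$.

\subsection{Our Method}

Take $\eps$ to be a constant. It is easy to compute a \emph{fractional} decomposition, in which each edge lies in $M=\poly(n)$ clusters of weight $1/M$. The difficulty is to thin out this family. Halving $M$ repeatedly takes $\Theta(\log n)$ steps, and each step needs overlapping clusters of diameter $\Theta(\log n)$ to communicate. We keep the number of steps and lower their price.

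\subsubsection{Concentrated Clusters}

A cluster is $\sigma$-concentrated if every $1$-Lipschitz function has exponential tails at scale $\sigma$ on it. For example, the hypercube of dimension $d$ has diameter $d$ but is $O(\sqrt d)$-concentrated. We show that every graph has a fractional edge decomposition with $\sigma=\tilde O(\sqrt{\log n})$. If some Lipschitz function is spread out on a cluster, we split the cluster softly along that function. This lowers an entropy that starts at $O(\log n)$, while the boundary grows only at rate $1/\sigma^2$.

\subsubsection{A Stable Merging Process}

Suppose the clusters run a process in which every step is a Lipschitz function of averages over clusters. The influence of data at distance $R$ then decays like $\exp(-R/\sigma)$, and each step amplifies it by a bounded amount. So $\log n$ steps can be simulated in $\tilde O(\sigma\log n)$ rounds, although each step formally reaches across a whole cluster.

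Our process moves mass between overlapping clusters so that the rich get richer, with the aim of collecting it on few \emph{leaders}. A continuous process of this kind has unstable equilibria, and an adversary could try to keep it balanced at one. We therefore give each cluster a numerical seed. A cluster stays undecided only if its seed falls in a very short interval. That interval is determined by averages over the cluster, and the averages of all clusters together have a short description. Hence generic seeds leave few clusters undecided.

\subsubsection{Generic Choices Without Randomness}

We choose generic seeds by the universal tables of Brandt, Latypov and Schneider~\cite{BLS26}, which avoid any local events whose probability is superpolynomially small \emph{per participant}. Our events are not that unlikely. So we use the tables only to choose a list of candidate seeds for each cluster, and then pick from the lists by a weighted vote. Finally each leader samples from the clusters whose mass it has collected, again by the tables. One such pass replaces $M$ by $M^{39/40}$, and $O(\log\log n)$ passes make $M$ polylogarithmic.

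\subsection{Additional Related Work}

Deterministic decompositions go back to Awerbuch, Goldberg, Luby and Plotkin~\cite{AGLP89}. Bounds below $\log^2n$ are known for maximal independent set~\cite{GG24} and maximal matching~\cite{GG26,BLS26}, by methods that avoid a decomposition with small boundary.

Several of our ingredients adapt known ideas. The weighted norms in Section~\ref{sec:sparse} follow the method of Davies~\cite{Dav87} for heat kernel bounds of Carne--Varopoulos type. Observable diameter is Gromov's notion; see~\cite{Led01}. Splitting a measure until it concentrates is in the spirit of stochastic localization~\cite{Eld13}, and the quadratic cost of soft boundaries also underlies~\cite{KORW08,AK09}. Our process resembles the inflation step of Markov clustering~\cite{vD08}. Lemma~\ref{lem:list} is the perceptron bound on covering numbers~\cite{Zha02}. Reweighting an ILP by the marginals of a randomized solution is a variant of the alternative approach described in~\cite[Section 4]{CL23}.

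\subsection{Organization}

Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:conc} constructs concentrated clusters, and Section~\ref{sec:sparse} thins them out. Section~\ref{sec:ldd} proves Theorem~\ref{thm:ldd}, and Section~\ref{sec:ilp} proves Theorem~\ref{thm:ilp}. Section~\ref{sec:open} lists open questions, and Appendix~\ref{sec:app} states two standard inequalities.

\section{Preliminaries}\label{sec:prelim}

We may assume that $G$ is connected, that $\eps\ge1/N$, and that $L:=\ln N$ exceeds any given constant. We may also replace $N$ by a polynomial in $N$.

\subsection{Notations}

Let $\Gamma(v)$ be the closed neighborhood of $v$. An \emph{item} is a vertex set $e$ with a distinguished member $v(e)$ such that $e\subseteq\Gamma(v(e))$. The input includes a multiset $\cE$ of at most $N$ items, each known to its distinguished vertex and each of size at most $\rho$, where $2\le\rho\le N$. Edges are items with $\rho=2$, and closed neighborhoods are items with $\rho=\Delta+1$. Weights are represented by multiplicities.

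A set $A\subseteq V$ \emph{cuts} a set $e$ if it meets $e$ without containing it. We write $\ins(A)$ and $\cut(A)$ for the items that $A$ contains and cuts. Every object we compute is stored at a vertex, its \emph{host}.

A function $\varphi:V\to\mathbb R$ is \emph{Lipschitz} if it changes by at most $1$ along each edge. We put $\varphi(e)=\varphi(v(e))$. For a measure $\mu$ we write $\mu(g)$ for the integral of $g$.

\begin{definition}[Concentration]
A nonempty collection of items, with uniform measure $\mu$, is \emph{$\sigma$-concentrated} if $\mu(\exp(\varphi/\sigma))\cdot\mu(\exp(-\varphi/\sigma))\le2$ for every Lipschitz $\varphi$.
\end{definition}

By Jensen's inequality this implies
\begin{equation}\label{eq:conc}
\mu\big(\exp(\pm\varphi/\sigma)\big)\le2\exp\big(\pm\mu(\varphi)/\sigma\big).
\end{equation}

\subsection{Regions}

The next lemma is a fractional form of clustering by exponential shifts~\cite{LS93,MPX13}.

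\begin{lemma}\label{lem:regions}
For $0<\lambda\le1/10$, in $O(L/\lambda)$ rounds one can compute at most $n^2$ vertex sets $C$, called \emph{regions}, with weights $y(C)>0$. Each region lies within distance $O(L/\lambda)$ of its host, and for every vertex $x$:
\begin{enumerate}
\item[(a)] the regions containing $x$ have total weight in $[1/4,1]$;
\item[(b)] for every $d\ge0$, the regions within distance $d$ of $x$ have total weight at most $\exp(2\lambda d)$;
\item[(c)] the regions cutting $\Gamma(x)$ have total weight at most $5\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z(x)=1+\sum_{c\in V}\big(\exp(-\lambda\dist(x,c))-1/N\big)_+$, which is computable in $L/\lambda$ rounds. Put $\chi_c(x)=\exp(-\lambda\dist(x,c))/Z(x)$, so that $\sum_c\chi_c(x)\in[1/2,1]$. For adjacent $x,x'$, comparing term by term gives
\[
Z(x')\le1+\exp(\lambda)(Z(x)-1)+(\exp(\lambda)-1)=\exp(\lambda)Z(x).
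\]
Hence $\ln\chi_c$ changes by at most $2\lambda$ along an edge.

The regions hosted by $c$ are the nonempty sets $\{x:\chi_c(x)>\theta\}$ with $\theta\ge1/(4N)$. The weight of such a set is the length of the interval of values $\theta$ that produce it. The weight in (a) is $\sum_c(\chi_c(x)-1/(4N))_+$. The weight in (b) is at most $\sum_c\exp(2\lambda d)\chi_c(x)$. The weight in (c) is at most $\sum_c(\exp(2\lambda)-\exp(-2\lambda))\chi_c(x)$.
\end{proof}

\subsection{Derandomization Tools}

The following lemma abstracts the universal tables of~\cite{BLS26}.

\begin{lemma}\label{lem:tables}
Suppose a deterministic algorithm has defined $N^{O(1)}$ agents with distinct $O(L)$-bit names, a distribution for each agent, and $N^{O(1)}$ events. Each event $B$ depends on the choices of a nonempty set $Y_B$ of agents hosted within distance $R$ of its host. Suppose that $\Pr[B]\le2^{-|Y_B|L^2}$ when the agents choose independently. Then in $O(R)$ more rounds the agents can deterministically make choices under which no event occurs.
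\end{lemma}
\begin{proof}
Let $N^c$ bound the number of events. There are at most $2^{\poly(N)}$ inputs $(G,\text{identifiers},\cE)$, so we can fix $a=\poly(N)$ such that $2^a$ exceeds $N^c$ times their number. Give each possible name a table of $J=aN^c+1$ independent random tapes. On a given input, each tape determines a sample from the agent's distribution.

A \emph{selection} for $B$ picks one entry from the table of each agent in $Y_B$. It is \emph{bad} if it makes $B$ occur. Selections that share no entry are independent. So for a fixed input and event, the probability that there are $a$ pairwise disjoint bad selections is at most $(J^{|Y_B|}2^{-|Y_B|L^2})^a\le2^{-a}$. By a union bound there are tables for which this happens for no input and no event. We build them into the algorithm.

The host of each event finds a maximal family of pairwise disjoint bad selections and forbids all their entries. An agent loses fewer than $J$ entries in total, and it uses its first remaining entry. If some event occurred, the entries in use would extend its maximal family.
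\end{proof}

We use real numbers freely. For each $N$ there are finitely many possible views, so the algorithm of Section~\ref{sec:ldd} is still a finite lookup table.

We also use one special case of the local rounding theorem of Faour, Ghaffari, Grunau, Kuhn and Rozho\v n.

\begin{lemma}[\cite{FGGKR23}]\label{lem:round}
Let the nodes of a multigraph have distinct $O(L)$-bit identifiers, and associate a binary variable with each node. Let $\mathbf u$ and $\mathbf c$ be sums of nonnegative terms, each depending on one variable or on two adjacent variables. Take expectations with every variable equal to $1$ independently with probability $p\le1/2$. If $\Ex[\mathbf u-\mathbf c]>\Ex[\mathbf u]/10$, then an assignment with $\mathbf u-\mathbf c\ge0.9\,\Ex[\mathbf u-\mathbf c]$ can be found deterministically in $O(\log^2(1/p)+\log(1/p)\log^*N)$ rounds on the multigraph.
\end{lemma}

\section{Concentrated Clusters}\label{sec:conc}

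\begin{lemma}\label{lem:conc}
Let $M_0=N^4$. For some $\sigma=\Theta(\sqrt{L\log\rho}\cdot\log L/\eps)$, in $O(L/\eps)$ rounds one can deterministically compute a multiset $\cF_0$ of vertex sets with the following properties.
\begin{enumerate}
\item[(a)] Each $A\in\cF_0$ lies within distance $O(L/\eps)$ of its host, $\ins(A)$ is $\sigma$-concentrated, and $|\cut(A)|\le\eps|\ins(A)|$.
\item[(b)] Each item is contained in at most $M_0$ of the sets, and $\sum_{A\in\cF_0}|\ins(A)|\ge M_0|\cE|/6$.
\end{enumerate}
\end{lemma}

\subsection{The Algorithm}

For a small constant $c_0$ and a large constant $c_1$, set
\[
\alpha=c_0\eps,\qquad h=\ln(100N),\qquad q=\frac{\ln\rho}{\alpha},\qquad\Lambda=\frac h\alpha,\qquad\tau=c_1\sqrt{q\Lambda}.
\]
Note that $q\le\Lambda$, so $\tau\ge c_1q$. Compute the regions of Lemma~\ref{lem:regions} with $\lambda=\alpha$.

Fix a region $C$. Let $I$ be the items that meet $C$, which we may assume nonempty, and let $W$ be their union. The host of $C$ learns $I$ and all distances between vertices of $W$. It therefore knows the restrictions to $W$ of all Lipschitz functions, and it does the rest without communication.

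For $f:W\to(0,\infty)$ and $e\in I$ define
\[
f^+(e)=\Big(\sum_{x\in e}f(x)^q\Big)^{1/q}\ge\max_{x\in e}f(x),\qquad
f^-(e)=\Big(\sum_{x\in e}f(x)^{-q}\Big)^{-1/q}\le\min_{x\in e}f(x).
\]
For a positive vector $F$ on $I$, let $|F|$ be its sum, let $\hat F=F/|F|$, and let $\cH(F)=\sum_eF(e)\ln(1/\hat F(e))$. A \emph{partition of unity} is a finite family of positive functions $f_i$ on $W$, its \emph{pieces}, with $\sum_if_i=1$. Its potential is
\[
\Phi=\sum_i\Big(\cH(f_i^+)+\Lambda\big(|f_i^+|-|f_i^-|\big)\Big)\ge0.
\]
The host picks a partition of unity whose potential is at most that of the one-piece partition and within $\exp(-n-1)|I|/10^5$ of the infimum. It forms the level sets
\[
A_{i,\theta}=\{x\in C\cap W:f_i(x)>\theta\},\qquad\theta>0,
\]
with weight $y(C)\,d\theta$. It keeps those that satisfy Lemma~\ref{lem:conc}(a).

By Carath\'eodory's theorem, it can reweight the kept sets so that at most $|\cE|$ of them have positive weight, without changing the total weight containing any item. It rounds each weight down to a multiple $j/M_0$ and puts $j$ copies of the set into $\cF_0$.

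\subsection{Analysis}

\begin{lemma}\label{lem:split}
Let $f>0$, and let $0<g\le1/4$ be such that $\tau\ln g$ is Lipschitz. For some $\eta=O(q/\tau^2)$ and every $e\in I$,
\begin{align*}
(fg)^+(e)+(f(1-g))^+(e)&\le(1+\eta g(e))f^+(e),\\
(fg)^-(e)+(f(1-g))^-(e)&\ge(1-\eta g(e))f^-(e).
\end{align*}
\end{lemma}
\begin{proof}
Fix a sign, and draw $x\in e$ with probability proportional to $f(x)^{\pm q}$. For positive $Y$ we have $(fY)^\pm(e)=f^\pm(e)\,\Ex[Y^{\pm q}]^{\pm1/q}$. If $|Y/\Ex Y-1|\le\beta=O(1/\tau)$ on $e$, then $q\beta$ is small, and a second-order expansion gives
\[
\Ex[Y^{\pm q}]^{\pm1/q}=(1\pm O(q\beta^2))\,\Ex Y.
\]
For $Y=g$ we have $\beta=O(1/\tau)$ and $\Ex Y=O(g(e))$. For $Y=1-g$ we have $\beta=O(g(e)/\tau)$. Add the two estimates and use $\Ex g+\Ex(1-g)=1$.
\end{proof}

Call a piece $f$ \emph{good} if $F=f^+$ satisfies $\hat F(\exp(\varphi/\tau))\,\hat F(\exp(-\varphi/\tau))\le16$ for all Lipschitz $\varphi$.

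\begin{lemma}\label{lem:pieces}
The chosen partition satisfies $\sum_i(|f_i^+|-|f_i^-|)\le5\alpha|I|$. The pieces that are not good have $\sum|f_i^+|\le|I|/100$.
\end{lemma}
\begin{proof}
For $f=1$ we have $\exp(-\alpha)\le f^-\le f^+\le\exp(\alpha)$. So the one-piece partition has potential at most $5\alpha\Lambda|I|$, which gives the first claim.

Consider a piece $f$, a Lipschitz $\varphi$, and $g=\frac14\exp((\varphi-\max_W\varphi)/\tau)$. Put $F=f^+$, $Q=(fg)^+$, $Q'=(f(1-g))^+$ and $\kappa=\KL(\hat Q\|\hat F)$. Note that $Q(e)$ is within a factor $\exp(1/\tau)$ of $g(e)F(e)$. By the definition of $\kappa$ and the nonnegativity of $\KL(\hat Q'\|\hat F)$,
\[
\cH(Q)+\cH(Q')\le\sum_e\big(Q(e)+Q'(e)\big)\ln\frac1{\hat F(e)}-\kappa|Q|.
\]
Also $\sum_e\hat Q(e)\ln(1/\hat F(e))\le h+\kappa$. By Lemma~\ref{lem:split} and $gF\le2Q$, replacing $f$ by $fg$ and $f(1-g)$ changes the potential by at most
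\[
\eta\sum_eg(e)F(e)\Big(\ln\frac1{\hat F(e)}+2\Lambda\Big)-\kappa|Q|
\le|Q|\big(2\eta(h+\kappa+2\Lambda)-\kappa\big)\le|Q|\Big(\frac1{200}-\frac\kappa2\Big).
\]
The last step uses $\eta\Lambda=O(1/c_1^2)$. If $\kappa\ge1/50$, the potential drops by at least $|Q|/200\ge\exp(-n-1)|F|/800$. We may split all pieces that admit such a $\varphi$ at once. By near-optimality, their total $\sum|F|$ is at most $|I|/100$.

Every other piece is good. Indeed, let $m$ be a median of $\varphi$ under $\hat F$. Since $\kappa<1/50$, Pinsker's inequality gives
\[
\frac25\le\hat Q(\varphi\le m)\le\frac{\exp(2/\tau)\exp(m/\tau)}{\hat F(\exp(\varphi/\tau))}.
\]
Thus $\hat F(\exp(\varphi/\tau))\le4\exp(m/\tau)$. Multiply this by the same bound for $-\varphi$ and $-m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Let $\sigma=\tau\lceil\log_2(16(100h)^2)\rceil$. Part (a) holds by construction. An item $e$ is contained in level sets of total weight $\sum_{C\supseteq e}y(C)\sum_i\min_{x\in e}f_i(x)\le1$, which gives the first half of (b).

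For the second half, note that $\sum_i\min_ef_i\le1\le\sum_i\max_ef_i$ for each $e\in I$. So Lemma~\ref{lem:pieces} gives, for each region,
\[
\sum_i\int|\ins(A_{i,\theta})|\,d\theta\ge|\ins(C)|-5\alpha|I|,\qquad
\sum_i\int|\cut(A_{i,\theta})|\,d\theta\le|\cut(C)|+5\alpha|I|.
\]
Multiply by $y(C)$ and sum, using Lemma~\ref{lem:regions}. The weighted total of $|\ins|$ is at least $(1/4-O(\alpha))|\cE|$, and that of $|\cut|$ is $O(\alpha)|\cE|$. For small $c_0$, the sets with $|\cut|>\eps|\ins|$ therefore contribute at most $|\cE|/100$ to the first total. The pieces that are not good contribute at most $(1/100+O(\alpha))|\cE|$.

Now let $f_i$ be good and $F=f_i^+$. Suppose that $\theta|\ins(A_{i,\theta})|\ge|F|/(100h)$. Since $F>\theta$ on $\ins(A_{i,\theta})$, the uniform measure on these items is at most $100h\hat F$. Its product of exponential moments at scale $\tau$ is thus at most $16(100h)^2$. By Jensen's inequality it is $\sigma$-concentrated.

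The remaining levels of $f_i$ contribute at most $|F|/50$ to $\int|\ins(A_{i,\theta})|\,d\theta$. Indeed, levels below $|F|/(100N)$ contribute at most $|F|/100$, levels above $|F|$ contribute nothing, and the rest contribute at most $|F|\ln(100N)/(100h)$. Since $\sum_i|f_i^+|\le(1+5\alpha)|I|$, the total loss here is at most $(1/50+O(\alpha))|\cE|$.

The kept sets therefore have weighted total at least $|\cE|/5$. Rounding the weights loses at most $n^2|\cE|^2/M_0\le|\cE|/N$.
\end{proof}

\section{Sparsification}\label{sec:sparse}

In this section a \emph{token} $u$ is a hosted object with a collection $S_u$ of items. We write $\mu_u$ for the uniform measure on $S_u$. For a family $U$ of tokens, $\deg_U(e)$ is the number of $u\in U$ with $e\in S_u$.

\begin{theorem}\label{thm:sparse}
Let $\sigma\ge1$, $L^{4000}\le M\le N^4$ and $k=M^{1/40}$. Suppose each $S_u$, $u\in U$, is $\sigma$-concentrated, lies within distance $\sigma L$ of its host, and has size in $[s,2s)$. Suppose also that $\sum_u|S_u|\le2M|\cE|$. Then in $O(\sigma L\log L)$ rounds one can deterministically compute a multiset $U'$ of copies of tokens of $U$ such that
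\[
\sum_{e\in\cE}\big|k\deg_{U'}(e)-\deg_U(e)\big|\le M|\cE|/L^2.
\]
\end{theorem}

\subsection{The Algorithm}

We assume $U\ne\emptyset$ and put $m=M|\cE|/s$. Then $|U|\le2m\le2N^5$ and $m\ge M$. Note that $k\ge L^{100}$. Set
\[
\delta=L^{-10},\quad t=\lceil14\log_2k\rceil,\quad\xi=2^{-t-6},\quad P=\lceil k^5\rceil,\quad d_1=9t\ln(1/\delta),\quad R=c_2\sigma L\ln L,
\]
where $c_2$ is a large constant. Compute the regions of Lemma~\ref{lem:regions} with $\lambda=10^{-5}/(\sigma\ln L)$.

For a function $\varphi$ on vertices we write $\varphi(u)=\mu_u(\varphi)$. For a region $C$, let $\varphi_C=\dist(\cdot,C)/\sigma$, and let $\mu_u(C)$ be the fraction of items $e\in S_u$ with $v(e)\in C$. With the constant $d_0$ of Lemma~\ref{lem:near}, put
\[
Y_C=\{u:\varphi_C(u)\le d_0\},\qquad H_C=\sum_{e\in\bigcup_{u\in Y_C}S_u}\exp(-\varphi_C(e)).
\]

\subsubsection{The Merging Process}

The process is determined by a \emph{seed} $\omega(u)\in[0,1]$ for each token. A token has a \emph{mass} $w_j(u)$ and a \emph{fitness} $z_j(u)$, with $w_0(u)=1$ and $z_0(u)=\exp(-\omega(u))$. For a function $g$ on tokens and an item $e$ covered by some token, let
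\[
m_j(e)=\sum_uw_j(u)\mu_u(e),\qquad(\pi_jg)(e)=\frac1{m_j(e)}\sum_uw_j(u)\mu_u(e)g(u),\qquad(T_jg)(u)=\mu_u(\pi_jg).
\]
For $j=0,\dots,t-1$, define $f_j=1/(\pi_jz_j+\delta)$ and $F_j(u)=\mu_u(f_j)$, and update
\begin{equation}\label{eq:process}
w_{j+1}=w_jz_jF_j,\qquad z_{j+1}=\frac{z_j^2F_j}{1+z_j^2F_j}.
\end{equation}
We always have $0<z_j\le1$, so $f_j$ and $F_j$ take values in $[1/2,1/\delta]$. In words, each token spreads its mass over its items, and each item hands the mass back with a bias toward fitter tokens.

To trace where the mass goes, start from any $r_0:U\to[0,1]$ and let
\begin{equation}\label{eq:tracer}
r_{j+1}(u)=\mu_u(f_j\cdot\pi_jr_j)/F_j(u)\in[0,1].
\end{equation}
Let $\gamma(u,\ell)$ be the value of $w_t(\ell)r_t(\ell)$ when $r_0$ is the indicator of $u$. This is the mass that moves from $u$ to $\ell$. By linearity, $\sum_u\gamma(u,\ell)r_0(u)=w_t(\ell)r_t(\ell)$ for every $r_0$. In particular $\sum_u\gamma(u,\ell)=w_t(\ell)$.

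Finally put $a_j=w_j/z_j$. From~\eqref{eq:process},
\begin{equation}\label{eq:account}
a_{j+1}=a_j(1+z_j^2F_j)=a_j+w_{j+1}.
\end{equation}
A token is \emph{stuck} if $z_t\ge\delta$ and $a_t\le k^3$.

\subsubsection{Phase 1: Choosing the Seeds}

For a sequence $\tilde F=(\tilde F_0,\dots,\tilde F_{t-1})$ of numbers at least $1/2$, run the recursion for $z$ in~\eqref{eq:process} with $\tilde F_j$ in place of $F_j$, starting from $\tilde z_0=\exp(-\omega)$. The \emph{window} of $\tilde F$ is the set of $\omega\in[0,1]$ for which
\[
\tilde z_t\ge\delta/2\qquad\text{and}\qquad\prod_{j<t}(1+\tilde z_j^2\tilde F_j)\le2k^3.
\]
Each region $C$ with $Y_C\ne\emptyset$ computes the list $\cL_C$ of Lemma~\ref{lem:list}. Each member of the list assigns one such sequence to every token of $Y_C$. Let $b_C=\lceil k^{29}H_C/s+k^{-4}|Y_C|\rceil$.

Each token draws $P$ independent uniform \emph{candidates} from $[0,1]$. A \emph{bad set} for $C$ is a set of $b_C$ candidates of tokens in $Y_C$ such that, for a single member of $\cL_C$, each of these candidates lies in the window assigned to its token. The phase has three steps.
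\begin{enumerate}
\item Fix the candidates by Lemma~\ref{lem:tables}. For each $C$, avoid the event that there are pairwise disjoint bad sets for $C$ of total size at least $k|Y_C|$.
\item Each region takes a maximal family of pairwise disjoint bad sets and \emph{rejects} the candidates in them.
\item Each token takes as its seed a candidate that minimizes the total weight of the regions rejecting it.
\end{enumerate}

\subsubsection{Phase 2: Merging}

Each token $\ell$ collects the tokens hosted within distance $R$ of its host and simulates the process on those tokens alone. Let $\hat\gamma(u,\ell)$ be the values it obtains, with $\hat\gamma(u,\ell)=0$ for all other $u$. Let $\hat w(\ell)=\sum_u\hat\gamma(u,\ell)$. The token $\ell$ is a \emph{leader} if $\hat w(\ell)\ge k^2$.

\subsubsection{Phase 3: Resampling}

Each leader $\ell$ draws $q_\ell=\lfloor\hat w(\ell)/k\rfloor\ge k/2$ independent tokens from the distribution $\hat\gamma(\cdot,\ell)/\hat w(\ell)$. The drawn tokens form $U'$, and each copy is stored at the host of its original.

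Let $X_\ell(e)$ count the draws of $\ell$ that contain $e$. Let $Y'_C$ be the set of leaders with $\varphi_C(\ell)\le d_1$, and let $Q_C=\sum_{\ell\in Y'_C}q_\ell$. Define
\[
V_\ell=\sum_{C:\,\ell\notin Y'_C}y(C)\sum_{e:\,v(e)\in C}X_\ell(e),\qquad
\Delta_C=\sum_{e:\,v(e)\in C}\Big|\sum_{\ell\in Y'_C}\big(X_\ell(e)-\Ex X_\ell(e)\big)\Big|.
\]
The leaders fix their draws by Lemma~\ref{lem:tables} so that, for all $\ell$ and $C$,
\begin{equation}\label{eq:draws}
V_\ell\le\Ex V_\ell+2sq_\ell k^{-1/4},\qquad\Delta_C\le\Ex\Delta_C+4sQ_Ck^{-3/8}.
\end{equation}

\subsection{Analysis}

Since $t=O(L)$, every object above depends only on data within distance $O(\sigma L\log L)$ of its host. This gives the round complexity. We check the hypothesis of Lemma~\ref{lem:tables} in Lemma~\ref{lem:stuck} and in the proof of the theorem.

\begin{lemma}\label{lem:near}
For every token $u$, every region $C$ and every $d\ge0$:
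\begin{enumerate}
\item[(a)] the regions with $\varphi_C(u)\le d$ have total weight at most $2\exp(4\lambda\sigma d)$, which is at most $2k^{1/4}$ for $d=d_1$;
\item[(b)] $\sum_{C:\,\varphi_C(u)>d}y(C)\exp(-\varphi_C(u))=O(\exp(-d/2))$;
\item[(c)] $\mu_u(C)\le2\exp(-\varphi_C(u))$.
\end{enumerate}
For a suitable constant $d_0$, the regions with $u\in Y_C$ have total weight between $1/8$ and $O(1)$. Moreover $\sum_Cy(C)H_C=O(|\cE|)$.
\end{lemma}
\begin{proof}
If $\varphi_C(u)\le d$, then at least half of the items of $S_u$ are within distance $2\sigma d$ of $C$. So (a) follows by averaging Lemma~\ref{lem:regions}(b) over $S_u$; note that $4\lambda\sigma d_1=0.0036\,t\le\frac14\ln k$. Summing (a) over unit intervals of $\varphi_C(u)$ gives (b), since $4\lambda\sigma\le1/4$. Part (c) follows from~\eqref{eq:conc}.

By Lemma~\ref{lem:regions}(a), $\sum_Cy(C)\mu_u(C)\ge1/4$. By (b) and (c), the regions with $\varphi_C(u)>d_0$ contribute at most $1/8$ to this sum when $d_0$ is large. Finally, Lemma~\ref{lem:regions}(b) gives $\sum_Cy(C)\exp(-\varphi_C(e))=O(1)$ for each item.
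\end{proof}

We first show that the process moves almost all mass to heavy tokens.

\begin{lemma}\label{lem:mass}
For every $u$ we have $\sum_\ell\gamma(u,\ell)\le1$. The tokens with $z_t\ge\delta$ have total final mass at least $|U|-O(m/L^8)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:process} and~\eqref{eq:tracer},
\[
\sum_uw_{j+1}r_{j+1}=\sum_em_j\cdot\frac{\pi_jz_j}{\pi_jz_j+\delta}\cdot\pi_jr_j\le\sum_em_j\cdot\pi_jr_j=\sum_uw_jr_j.
\]
This proves the first claim. Taking $r_0=1$ shows that the total mass never increases, so~\eqref{eq:account} gives $\sum_ua_j\le(j+3)|U|$. By convexity, the mass lost in step $j$ is
\[
\sum_em_j\frac\delta{\pi_jz_j+\delta}\le\sum_uw_j\frac\delta{z_j+\delta}\le\delta\sum_ua_j.
\]
The tokens with $z_t<\delta$ hold mass at most $\delta\sum_ua_t$. These losses add up to $O(\delta t^2|U|)=O(m/L^8)$.
\end{proof}

\begin{lemma}\label{lem:window}
Every window has length at most $k^{-10}$. If $u$ is stuck and $|\tilde F_j-F_j(u)|\le\xi$ for all $j<t$, then $\omega(u)$ lies in the window of $\tilde F$.
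\end{lemma}
\begin{proof}
For fixed $\tilde F$, both $\tilde z_t$ and the product $\Pi=\prod_j(1+\tilde z_j^2\tilde F_j)$ are increasing in $\tilde z_0$. So the window is an interval. We have $\partial\ln\tilde z_{j+1}/\partial\ln\tilde z_j=2/(1+\tilde z_j^2\tilde F_j)$, and hence
\[
\frac{\partial\ln\tilde z_t}{\partial\ln\tilde z_0}=\frac{2^t}{\Pi}\ge\frac{2^t}{2k^3}
\]
on the window. There $\ln\tilde z_t$ stays in $[\ln(\delta/2),0]$. So the length is at most $2k^3\ln(2/\delta)2^{-t}\le k^{-10}$.

For the second claim, note that $|\ln\tilde F_j-\ln F_j(u)|\le2\xi$. Both $\ln z_{j+1}$ and $\ln(1+z_j^2F_j)$ are $1$-Lipschitz functions of $2\ln z_j+\ln F_j$. By induction, $|\ln\tilde z_j-\ln z_j(u)|\le2\xi(2^j-1)$. So $\ln\tilde z_t$ and $\ln\Pi$ differ from their true values by at most $2^{t+2}\xi=1/16$. By~\eqref{eq:account}, the true product is $a_t/a_0\le k^3$.
\end{proof}

\begin{lemma}\label{lem:list}
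The host of $C$ can compute, independently of the seeds, a list $\cL_C$ with $\log_2|\cL_C|\le k^{29}H_C/s$ and the following property. For all seeds, some member $\tilde F$ of $\cL_C$ satisfies $|\tilde F_j(u)-F_j(u)|\le\xi$ for all $u\in Y_C$ and $j<t$.
\end{lemma}
\begin{proof}
We work in the Euclidean space indexed by the items of $\bigcup_{u\in Y_C}S_u$. Let $p_u=\mu_u\cdot\exp(\varphi_C/2)$ and $g=f_j\cdot\exp(-\varphi_C/2)$. Then $F_j(u)=\langle p_u,g\rangle$ and $\|g\|^2\le H_C/\delta^2$. By~\eqref{eq:conc}, $\|p_u\|^2\le B:=2\exp(d_0)/s$.

Start from $\tilde g=0$. While some $u\in Y_C$ has $|\langle p_u,g-\tilde g\rangle|>\xi$, add $\pm(\xi/B)p_u$ to $\tilde g$, with the sign of that inner product. Each update lowers $\|g-\tilde g\|^2$ by at least $\xi^2/B$. So there are at most $BH_C/(\delta\xi)^2$ updates, and each is one of $2|Y_C|$ vectors that do not depend on the seeds.

The list contains one member for each choice of $t$ update sequences of at most this length, with $\tilde F_j(u)=\max\{1/2,\langle p_u,\tilde g_j\rangle\}$. Thus
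\[
\log_2|\cL_C|\le t\cdot\frac{BH_C}{(\delta\xi)^2}\cdot\log_2(2|U|+1)=O(L^{22}k^{28}H_C/s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stuck}
Lemma~\ref{lem:tables} applies in Phase 1. With the resulting seeds, the stuck tokens have total final mass $O(m/k)$.
\end{lemma}
\begin{proof}
Write $b=b_C$ and $Y=Y_C$. The event for $C$ requires $i=\lceil k|Y|/b\rceil$ disjoint bad sets. Candidates are independent, and $|\cL_C|\le2^b$. By Lemma~\ref{lem:window}, the probability is at most
\[
\Big(2^b\binom{P|Y|}{b}k^{-10b}\Big)^i\le\Big(\frac{6P|Y|k^{-10}}b\Big)^{bi}\le2^{-bi}\le2^{-k|Y|}.
\]
This is small enough for Lemma~\ref{lem:tables}.

So $C$ rejects fewer than $k|Y_C|$ candidates. Let $\beta(u)$ be the total weight of the regions rejecting the seed of $u$. It is at most the average over the $P$ candidates of $u$, and hence
\[
\sum_u\beta(u)\le\frac kP\sum_Cy(C)|Y_C|=O(m/k^4).
\]
By Lemmas~\ref{lem:window} and~\ref{lem:list}, the seeds of all stuck tokens in $Y_C$ lie in the windows of one member of $\cL_C$. By maximality, at most $b_C-1$ of these seeds are not rejected by $C$. Sum over $C$ with weights $y(C)$ and use Lemma~\ref{lem:near}. The number of stuck tokens is at most
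\[
8\sum_Cy(C)(b_C-1)+8\sum_u\beta(u)=O\big(k^{29}m/M+m/k^4\big)=O(m/k^4).
\]
Each of them has mass $w_t\le a_t\le k^3$.
\end{proof}

Next we show that the process is local at scale $\sigma$ per step. For $\varphi$ such that $\sigma\varphi$ is Lipschitz, define
\[
\|g\|_{j,\varphi}^2=\sum_uw_j(u)\exp(-\varphi(u))g(u)^2.
\]

\begin{lemma}\label{lem:norm}
For any positive initial masses, $\|T_jg\|_{j,\varphi}\le2\|g\|_{j,\varphi}$ and $\|g\|_{j+1,\varphi}\le\delta^{-1/2}\|g\|_{j,\varphi}$.
\end{lemma}
\begin{proof}
The second bound holds because $w_{j+1}\le w_j/\delta$. For the first, Cauchy--Schwarz, Jensen's inequality and~\eqref{eq:conc} give
\[
(T_jg)(u)^2\le\mu_u(\exp(\varphi))\,\mu_u\big(\exp(-\varphi)\pi_j(g^2)\big)\le2\exp(\varphi(u))\,\mu_u\big(\exp(-\varphi)\pi_j(g^2)\big).
\]
Therefore, using~\eqref{eq:conc} once more,
\[
\|T_jg\|_{j,\varphi}^2\le2\sum_em_j\exp(-\varphi)\,\pi_j(g^2)=2\sum_uw_j(u)g(u)^2\mu_u(\exp(-\varphi))\le4\|g\|_{j,\varphi}^2.\qedhere
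\]
\end{proof}

\begin{lemma}\label{lem:trunc}
For all $u$ and $\ell$ we have $|\hat\gamma(u,\ell)-\gamma(u,\ell)|\le N^{-20}$.
\end{lemma}
\begin{proof}
Let $r_0$ be the indicator of $u$. Call a token \emph{far} if its host is at distance more than $R$ from the host of $\ell$. Give the far tokens initial mass $\theta^2$, with $0<\theta\le1$, and leave everything else unchanged. At $\theta=1$ we have $w_t(\ell)r_t(\ell)=\gamma(u,\ell)$. As $\theta\to0$, the far masses tend to $0$ and the others stay bounded away from $0$, so this quantity tends to $\hat\gamma(u,\ell)$.

Write $\partial$ for the derivative in $\theta$, and put $D_j=|\partial\ln w_j|+|\partial\ln z_j|+|\partial r_j|$. For $g$ with values in $[0,1]$, differentiating the weighted average $\pi_jg$ gives
\[
|\partial(\pi_jg)|\le\pi_j\big(|\partial g|+|\partial\ln w_j|\big).
\]
Hence $|\partial(\pi_jr_j)|\le\pi_jD_j$ and $|\partial\ln f_j|\le\delta^{-1}\pi_jD_j$.

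For a token $u'$, the probability measure $f_j\mu_{u'}/F_j(u')$ is at most $(2/\delta)\mu_{u'}$. Both $\partial\ln F_j(u')$ and $r_{j+1}(u')$ are averages under this measure, of $\partial\ln f_j$ and of $\pi_jr_j$ respectively. So
\[
|\partial\ln F_j|\le2\delta^{-2}T_jD_j,\qquad|\partial r_{j+1}|\le4\delta^{-2}T_jD_j.
\]
With~\eqref{eq:process} this yields $D_{j+1}\le3D_j+8\delta^{-2}T_jD_j$.

Let $\varphi$ be the distance from the host of $\ell$, divided by $\sigma$. By Lemma~\ref{lem:norm}, $\|D_{j+1}\|_{j+1,\varphi}\le\delta^{-3}\|D_j\|_{j,\varphi}$. Initially $D_0=2/\theta$ on far tokens and $D_0=0$ elsewhere, so $\|D_0\|_{0,\varphi}^2\le4|U|\exp(L-R/\sigma)$. Since $\varphi(\ell)\le L$ and $w_t(\ell)\le|U|$,
\[
|\partial(w_tr_t)(\ell)|\le w_t(\ell)D_t(\ell)\le\sqrt{|U|\exp(L)}\;\|D_t\|_{t,\varphi}\le N^{O(1)}\delta^{-3t}\exp(-R/(2\sigma)).
\]
As $\delta^{-3t}=\exp(O(L\log L))$, this is at most $N^{-20}$ for large $c_2$. Integrate over $\theta$.
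\end{proof}

The same norms show that mass does not travel far.

\begin{lemma}\label{lem:far}
We have $\displaystyle\sum_Cy(C)\sum_{\ell:\,\varphi_C(\ell)>d_1}\ \sum_u\gamma(u,\ell)\mu_u(C)=O(m/k)$.
\end{lemma}
\begin{proof}
Fix $C$ and let $r_0(u)=\mu_u(C)$, so that the innermost sum is $w_t(\ell)r_t(\ell)$. By~\eqref{eq:tracer}, $r_{j+1}\le(2/\delta)T_jr_j$. Lemmas~\ref{lem:norm} and~\ref{lem:near}(c) give
\[
\|r_t\|_{t,-\varphi_C}^2\le\delta^{-4t}\|r_0\|_{0,-\varphi_C}^2\le2\delta^{-4t}\sum_u\mu_u(C).
\]
The $y$-weighted sum of these bounds is at most $2\delta^{-4t}|U|$. By Cauchy--Schwarz and Lemma~\ref{lem:near}(b), the quantity in the statement is at most
\[
\big(2\delta^{-4t}|U|\big)^{1/2}\Big(\sum_\ell w_t(\ell)\sum_{C:\,\varphi_C(\ell)>d_1}y(C)\exp(-\varphi_C(\ell))\Big)^{1/2}=O\big(\delta^{-2t}\exp(-d_1/4)\,m\big).
\]
Finally, $\delta^{-2t}\exp(-d_1/4)=\delta^{t/4}\le1/k$.
\end{proof}

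\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
One draw changes $V_\ell$ by at most $2s$ and $\Delta_C$ by at most $4s$. By McDiarmid's inequality, the two conditions in~\eqref{eq:draws} fail with probability at most $\exp(-\sqrt k)$ and $\exp(-|Y'_C|k^{1/4})$, respectively. (The second holds trivially if $Y'_C$ is empty.) So Lemma~\ref{lem:tables} applies in Phase 3.

By Lemma~\ref{lem:trunc}, replacing $\hat\gamma$ by $\gamma$ costs less than $1$ in total over all pairs of tokens, and the error terms below absorb this. Let $X=\sum_\ell X_\ell=\deg_{U'}$.

\emph{The expectation.} A token with $z_t\ge\delta$ that is not stuck has mass above $\delta k^3\ge2k^2$, so it is a leader. By Lemmas~\ref{lem:mass} and~\ref{lem:stuck}, the leaders receive all but $O(m/L^8)$ of the initial mass, and no token sends more than $1$. Also $1-1/k\le kq_\ell/\hat w(\ell)\le1$. Hence
\[
\sum_e|k\,\Ex X(e)-\deg_U(e)|\le2s\cdot O(m/L^8)=O(M|\cE|/L^8).
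\]

\emph{The deviation.} By Lemma~\ref{lem:regions}(a),
\[
\sum_e|X(e)-\Ex X(e)|\le4\sum_Cy(C)\Delta_C+4\sum_\ell(V_\ell+\Ex V_\ell).
\]
We bound the terms that~\eqref{eq:draws} introduces.
\begin{itemize}
\item We have $\sum_\ell q_\ell=O(m/k)$, and $\sum_Cy(C)Q_C=O(k^{1/4}m/k)$ by Lemma~\ref{lem:near}(a).
\item Lemma~\ref{lem:far} gives $\sum_\ell\Ex V_\ell=O(sm/k^2)$.
\item A sum of independent indicators has variance at most its mean. So $\sum_Cy(C)\Ex\Delta_C\le\sum_e\sqrt{\Ex X(e)}=O(|\cE|\sqrt{M/k})$.
\end{itemize}
Since $sm=M|\cE|$, we obtain
\[
k\sum_e|X(e)-\Ex X(e)|=O\big(M|\cE|(k^{-1/8}+\sqrt{k/M})\big)=O(M|\cE|/L^8).\qedhere
\]
\end{proof}

\section{Low-Diameter Decompositions}\label{sec:ldd}

Consider an ordered family of vertex sets. An item is \emph{covered} if some set contains it. Let $c(e)$ be the number of sets that cut $e$ and precede every set containing $e$.

\begin{theorem}\label{thm:cover}
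For $0<\eps,\zeta\le1/2$, in $O\big(L^{3/2}\sqrt{\log\rho}\cdot\log^3L\cdot\log(1/\zeta)/\eps\big)$ rounds one can deterministically compute an ordered family of sets of weak diameter $O(L/\eps)$ such that $\sum_ec(e)\le\eps|\cE|$ and at most $\zeta|\cE|$ items are not covered.
\end{theorem}

\subsection{The Algorithm}

We run $O(\log(1/\zeta))$ iterations. In each one, $\cE$ consists of the items not covered in earlier iterations. Sets are ordered by iteration and then by name. An iteration has three steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:conc} with parameter $\eps/4$. View each $A\in\cF_0$ as a token with item collection $\ins(A)$. Split the tokens into $O(L)$ classes by size, and set $M=M_0$.
\item While $M\ge L^{4000}$, apply Theorem~\ref{thm:sparse} to all classes in parallel and replace $M$ by $M^{39/40}$.
\item Let $d(e)$ be the number of remaining sets containing $e$, divided by $M$. Let $\cE'=\{e:d(e)\le2\}$. Select sets by Lemma~\ref{lem:round} with $p=1/(4M)$ and
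\[
\mathbf u=\sum_{e\in\cE'}j_e,\qquad\mathbf c=\sum_{e\in\cE'}\binom{j_e}2+\frac14\sum_{A\text{ selected}}|\ins(A)|,
\]
where $j_e$ is the number of selected sets containing $e$.
\end{enumerate}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Step 2 makes $O(\log L)$ passes of $O(\sigma L\log L)$ rounds each, with $\sigma$ as in Lemma~\ref{lem:conc}. Step 3 takes $O(\log^2L)$ rounds on the graph of overlapping sets, and each of these costs $O(L/\eps)$ rounds of $G$. This gives the round complexity.

Initially the normalized degree function $d$ is at most $1$ everywhere and has sum at least $|\cE|/6$. Each pass changes it by at most $|\cE|/L^2$ per class in $\ell_1$ norm, so the total change is $o(|\cE|)$. In particular, the hypothesis $\sum_u|S_u|\le2M|\cE|$ holds in every pass. At the end, $\sum_ed(e)\ge(1/6-o(1))|\cE|$ and $\sum_{e\notin\cE'}d(e)=o(|\cE|)$.

In Step 3 we have $\Ex\mathbf u=\frac14\sum_{\cE'}d$ and $\Ex\mathbf c\le\frac1{16}\sum_{\cE'}d+\frac1{16}\sum_\cE d$. So $\Ex[\mathbf u-\mathbf c]\ge(\frac18-o(1))\sum_\cE d$, and Lemma~\ref{lem:round} returns a selection with $\mathbf u-\mathbf c\ge|\cE|/60$.

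Let $\nu$ be the number of items it covers. Since $j-\binom j2\le\min\{j,1\}$ for integers $j\ge0$,
\[
\frac{|\cE|}{60}\le\nu-\frac14\sum_{A\text{ selected}}|\ins(A)|.
\]
Thus each iteration covers a constant fraction of the remaining items, and
\[
\sum_{A\text{ selected}}|\cut(A)|\le\frac\eps4\sum_{A\text{ selected}}|\ins(A)|\le\eps\nu.
\]
A set counted in $c(e)$ belongs to an iteration in which $e$ is still present. Summing over the iterations gives the bound on $\sum_ec(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldd}]
Apply Theorem~\ref{thm:cover} with both parameters equal to $\eps/4$. Each vertex joins the first set containing it, or forms a singleton if there is none. A covered item with $c(e)=0$ lies inside one cluster. So at most an $\eps/2$ fraction of the items is split.

For an edge decomposition, let the items be the edges. For a vertex decomposition, let the items be the sets $\Gamma(v)$, and delete $v$ if $\Gamma(v)$ is split. The remaining parts of different clusters are then non-adjacent.

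Each cluster has weak diameter $O(L/\eps)$. It gathers its induced subgraph and runs sequential ball growing with parameter $\eps/2$, which makes the diameter strong.
\end{proof}

\section{Packing and Covering Problems}\label{sec:ilp}

Here the items are the sets $\Gamma(v)$. We write $c(v)$ for $c(\Gamma(v))$, and we call $v$ covered if $\Gamma(v)$ is.

\begin{lemma}\label{lem:solve}
Suppose we are given an ordered family of sets of weak diameter $d$, and each $v$ knows its marginal $\bar x_v$ in some distribution over feasible solutions. In $O(d+1)$ rounds one can compute a feasible solution whose value is
\begin{itemize}
\item at least $\sum_{v\text{ covered},\,c(v)=0}w_v\bar x_v$ for a packing problem, and
\item at most $\sum_v(1+c(v))w_v\bar x_v+(\Delta+1)\sum_{v\text{ not covered}}w_v\bar x_v$ for a covering problem.
\end{itemize}
If all vertices are covered, the algorithm does not use $\bar x$.
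\end{lemma}
\begin{proof}
For packing, keep the covered variables with $c(v)=0$ and set the others to $0$. Group the kept variables by the first set containing them. Different groups are non-adjacent, so they share no constraint. Each group solves its own problem optimally. The result is at least as good as the restriction of any feasible solution to the kept variables. Now average over the distribution.

For covering, assign each constraint to the first set that contains one of its variables. Each set finds a cheapest way to satisfy its constraints, and we take the union of these solutions. A set that is assigned a constraint involving $v$ meets $\Gamma(v)$, and it does not come after a set containing $\Gamma(v)$. So there are at most $1+c(v)$ such sets. Comparing with a random feasible solution bounds the cost by the first sum.

In addition, we set to $1$ every uncovered variable with $\bar x_v\ge1/(\Delta+1)$. An unassigned constraint has at most $\Delta+1$ variables, all uncovered. Those with $\bar x_v<1/(\Delta+1)$ have total marginal below $1$, so some feasible solution uses none of them. Hence the other variables satisfy the constraint.
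\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ilp}]
For maximum cut, solve each cluster of an edge decomposition optimally. This loses at most $\eps|E|\le2\eps\cdot\mathsf{OPT}$.

For ILPs, we may assume $\eps\le1/100$. First consider a randomized algorithm, which we will not run. It takes the regions of Lemma~\ref{lem:regions} with $\lambda=\eps/25$, orders them by independent exponential clocks of rates $y(C)$, and applies Lemma~\ref{lem:solve}. The regions containing $\Gamma(v)$ have weight at least $1/5$, and those cutting it have weight at most $5\lambda$. So every $v$ is covered and $\Ex[c(v)]\le\eps$. Comparing with an optimal solution shows that the output is always feasible and has expected value within $(1\pm\eps)\mathsf{OPT}$.

Let $\bar x_v$ be the probability that this algorithm sets $x_v=1$. It depends only on the $O(L/\eps)$-neighborhood of $v$, so $v$ can compute it deterministically.

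Now give the item $\Gamma(v)$ multiplicity $\lceil nw_v\bar x_v\rceil$. Apply Theorem~\ref{thm:cover} with $\rho=\Delta+1$, taking $\zeta=\eps$ for packing and $\zeta=\eps/(\Delta+1)$ for covering. Then apply Lemma~\ref{lem:solve}. The value obtained is $(1\pm O(\eps))\mathsf{OPT}\pm O(\eps)$. All values are integers, so after rescaling $\eps$ by a constant this is a $(1\pm\eps)$-approximation.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:open}

We have shown that a fractional clustering can be rounded deterministically in $\tilde O(\sigma\log n)$ rounds, where $\sigma$ is the scale at which its clusters are concentrated. For edge decompositions, and for vertex decompositions of graphs of polylogarithmic degree, this gives $\tilde O(\log^{3/2}n/\eps)$ rounds.

Whether $O(\log n/\eps)$ rounds suffice deterministically is still open. The hypercube suggests that $\sigma$ cannot be much smaller than $\sqrt{\log n}$, so further progress probably needs fewer sequential steps. For vertex decompositions of graphs of polynomial degree, the $d$-dimensional grid with $\ell_\infty$ adjacency is a natural test case. Its natural clusters are cubes of side about $d$, and they are not concentrated below that scale.

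Our guarantees hold on average over the items, so they do not give a faster network decomposition. It would be interesting to obtain a version that serves every item, or one that works with short messages.

\appendix
\section{Concentration Bounds}\label{sec:app}

\begin{lemma}[McDiarmid's inequality]
Let $X$ be a function of $Q$ independent random variables such that changing one variable changes $X$ by at most $b$. Then $\Pr[X>\Ex X+\beta bQ]\le\exp(-2\beta^2Q)$ for all $\beta\ge0$.
\end{lemma}

\begin{lemma}[Pinsker's inequality]
Let $\mu$ and $\nu$ be probability measures on a finite set, and let $\KL(\nu\|\mu)=\sum_e\nu(e)\ln(\nu(e)/\mu(e))$. Then $|\nu(B)-\mu(B)|\le\sqrt{\KL(\nu\|\mu)/2}$ for every event $B$.
\end{lemma}

\end{document}
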